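\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsfonts,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Hilbert number in piecewise quadratic systems]{A short proof of a lower bound for the Hilbert number in piecewise quadratic differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 34C07, 37G15. Secondary: 34A36}
\keywords{Piecewise quadratic differential system, crossing limit cycle, Hilbert number, Melnikov function, cuspidal loop}

\begin{document}

\begin{abstract}
We give a short proof that a piecewise quadratic differential system, with two zones separated by a straight line, can have $16$ crossing limit cycles. This is the lower bound stated by da Cruz, Novaes, and Torregrosa. Our argument uses only a first order perturbation, can be checked by hand, and in fact produces $17$ nested hyperbolic cycles. The unperturbed system has a family of closed curves, two of which pass through a cusp. Eight limit cycles bifurcate near each of these two curves, and one more bifurcates elsewhere.
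\end{abstract}

\maketitle

\section{Introduction}\label{se:1}

The second part of Hilbert's sixteenth problem asks for the supremum $H(n)$ of the number of limit cycles of planar polynomial vector fields of degree $n.$ In degree two, Shi \cite{Shi} showed that $H(2)\ge4.$ The same question can be asked for piecewise vector fields
\begin{equation}\label{eq:Z}
Z(x,y)=\begin{cases} Z^+(x,y), & y>0,\\ Z^-(x,y), & y<0,\end{cases}
\end{equation}
where $Z^\pm$ are polynomial of degree at most $n$ and the motion on $\Sigma=\{y=0\}$ obeys Filippov's rule \cite{Fil}. A point of $\Sigma$ is a \emph{crossing point} if the second components of $Z^+$ and $Z^-$ have a positive product there. A \emph{crossing limit cycle} is an isolated periodic orbit that meets $\Sigma,$ and does so only at crossing points. We write $H_p^c(n)$ for the supremum of the number of such cycles.

For $n=2,$ Llibre and Mereu \cite{LM} found $5$ cycles by perturbing isochronous centers, and Llibre and Tang \cite{LT} found $8$ by perturbing the linear center. The bound $H_p^c(2)\ge16$ is the main theorem of da Cruz, Novaes, and Torregrosa \cite{CNT}. Their argument combines second order averaging, a computer assisted application of the Poincar\'e--Miranda theorem, and a pseudo-Hopf bifurcation. As reported in \cite{FGN}, Braun, da Cruz, and Torregrosa \cite{BCT} later pointed out that this count of $16$ small-amplitude cycles is not valid, and they obtained $12.$ Recently Fazoli, Gouveia, and Novaes \cite{FGN} reached $15$ by a symbolic computation of focus quantities at a fold--fold center. We know of no other proof of a bound larger than $15.$

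Here we prove the main theorem of \cite{CNT}, with one additional cycle, by an argument independent of all these results.

\begin{thm}\label{thm:Main}
There is a piecewise quadratic vector field \eqref{eq:Z} with at least $17$ nested hyperbolic crossing limit cycles. In particular, $H_p^c(2)\ge16,$ and indeed $H_p^c(2)\ge17.$
\end{thm}

The cycles do not come from a single singular point, and we make no claim about local cyclicity. Table~\ref{ta:1} compares the bounds.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
Cycles & They bifurcate from & Reference\\
\hline
$12$ & a focus--focus point & \cite{BCT}\\
\hline
$15$ & a fold--fold point & \cite{FGN}\\
\hline
$17$ & closed curves, two of them cuspidal & Theorem~\ref{thm:Main}\\
\hline
\end{tabular}\vspace{3mm}
\caption{Recent lower bounds for $H_p^c(2).$}\label{ta:1}
\end{table}

The construction uses one family of quadratic systems. For $0<c<1,$ put
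\[
m=3c^2-8c+6>0,\qquad \ell(u)=(3-2c)u-c(4-3c),
\]
and, in the affine coordinates $u=1+x,$ $v=y+\ell(u),$ let
\begin{equation}\label{eq:Xc}
X_c:\ \left\{\begin{array}{l}\dot u=uv,\\[4pt] \dot v=3m(u-c)^2-v^2.\end{array}\right.
\end{equation}
For each $r\in(0,1),$ an invariant arc of $X_c$ joins $(x,y)=(-r,0)$ to $(r,0)$ in the upper half-plane. Exactly one of these arcs passes through a cusp, and the parameter $c$ selects which one. We use one member of the family in $y>0$ and a reflected and rescaled member in $y<0.$ The first order Melnikov functions then include five elementary functions, and three functions with fractional power singularities at each cusp. Since there are periodic orbits on both sides of a cuspidal curve, five coefficients suffice to create eight zeros near it.

The mechanism at a cusp is known for smooth systems. Bifurcations of cuspidal loops were studied by Dumortier, Roussarie, and Sotomayor \cite{DRS}. The expansion of the Melnikov function with exponents $5/6,$ $7/6,$ $11/6,$ and its use on both sides of the loop, are due to Han, Zang, and Yang \cite{HZY}. We prove the part of it that we need. The first order formula in Lemma~\ref{le:Melnikov} is also standard, see \cite{LH}, and centers whose two first integrals match along $\Sigma$ are the subject of \cite{FGN}. Our contribution is the piecewise system to which these ideas are applied.

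Section~\ref{se:2} collects two elementary tools. Section~\ref{se:3} describes the orbits of $X_c,$ and Section~\ref{se:4} studies the perturbation and proves Theorem~\ref{thm:Main}. The asymptotic behavior of the integrals at a cusp is computed in the last section.

\section{Preliminaries}\label{se:2}

We first recall how limit cycles are detected, and then give the counting argument used at each cusp.

\subsection{Displacement Function}\label{ss:disp}
Let $Z_\e^\pm$ be analytic families of vector fields, and let $r$ vary in an open interval of positive numbers. Suppose that the forward orbit of $Z_\e^+$ and the backward orbit of $Z_\e^-$ through $(-r,0)$ enter $y>0$ and $y<0,$ respectively, and first return to $\Sigma$ at $(\psi^\pm(r,\e),0),$ with $\psi^\pm>0.$ Suppose also that all these intersections are transversal. Then $\Delta=\psi^+-\psi^-$ is analytic. Its zeros give crossing periodic orbits, and its simple zeros give hyperbolic ones. If
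\[
\Delta(r,\e)=\e\Delta_1(r)+O(\e^2),
\]
the implicit function theorem, applied to $\Delta/\e,$ shows that each simple zero of $\Delta_1$ gives a hyperbolic crossing limit cycle for all small $\e\ne0.$

\subsection{Sign Changes on Both Sides of a Point}
Let $f$ be continuous in a punctured neighborhood of $\rho.$ Assume that the \emph{leading coefficients}
\[
C_\pm=\lim_{r\to\rho^\pm}\frac{f(r)}{|r-\rho|^{\nu}}
\]
exist and are finite and nonzero. We say that $f$ has \emph{type} $(\nu,+)$ at $\rho$ if $C_+C_->0,$ and type $(\nu,-)$ if $C_+C_-<0.$ A \emph{sign interval} of $f$ is a compact interval $[a,b],$ contained in the domain of $f,$ with $f(a)f(b)<0.$ It remains a sign interval when a small multiple of another function with the same domain is added to $f.$

\begin{lem}\label{le:count}
Let $f_0,\ldots,f_5$ be continuous in a punctured neighborhood $N$ of $\rho,$ with respective types
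\begin{equation}\label{eq:types}
(2,+),\quad (\tfrac{11}{6},+),\quad (\tfrac76,-),\quad (1,-),\quad (\tfrac56,-),\quad (0,+)
\end{equation}
at $\rho.$ Then there are arbitrarily small $\lambda_1,\ldots,\lambda_5$ such that $f_0+\lambda_1f_1+\cdots+\lambda_5f_5$ has eight disjoint sign intervals in $N.$
\end{lem}

\begin{proof}
We add the terms one at a time. Suppose that $f=f_0+\cdots+\lambda_{j-1}f_{j-1}$ has the type of $f_{j-1}.$ Choose points $\rho\pm\delta,$ closer to $\rho$ than the intervals already found, at which $f$ has the signs of its leading coefficients. For small $\lambda_j\ne0,$ the function $f+\lambda_jf_j$ keeps these two signs and the previous sign intervals. Its leading coefficients, however, are those of $\lambda_jf_j,$ because the exponent has decreased. So a new sign interval appears on each side of $\rho$ on which the leading coefficient has changed sign.

If the types of $f_{j-1}$ and $f_j$ carry the same sign, we choose the sign of $\lambda_j$ so that this happens on both sides. Otherwise it happens on exactly one side. The total is $2+1+2+2+1=8.$
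\end{proof}

\section{The unperturbed system}\label{se:3}

This section shows that the half-return map of $X_c$ is the reflection $x\mapsto-x,$ whatever the value of $c.$ Define
\[
V(u)=\frac{m}{c^2}u^2(3u^2-8cu+6c^2),\qquad H=V(u)-\frac{2u^2v^2}{c^2},\qquad h_c=V(c)=mc^2.
\]
Then
\begin{equation}\label{eq:V}
V'(u)=\frac{12m}{c^2}u(u-c)^2,\qquad V(u)-h_c=\frac{m}{c^2}(u-c)^3(3u+c).
\end{equation}
The change $(x,y)\mapsto(u,v)$ has determinant one. Hence, with dots referring to $X_c,$
\begin{equation}\label{eq:dH}
dH=\frac{4u}{c^2}(\dot v\,du-\dot u\,dv)=\frac{4u}{c^2}(\dot y\,dx-\dot x\,dy),
\end{equation}
and $H$ is a first integral. Comparing the coefficients of $u^2,$ $u,$ and $1$ gives
\[
m(3u^2-8cu+6c^2)-2\ell(u)^2=c^2(u-2)^2.
\]
Together with \eqref{eq:dH}, this shows that
\begin{equation}\label{eq:Sigma}
H=(1-x^2)^2\quad\text{and}\quad \dot y=-c^2x(1-x)\qquad\text{on }\Sigma.
\end{equation}

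By \eqref{eq:V}, the functions
\[
\xi=\bigl(V(u)-h_c\bigr)^{1/3},\qquad \eta=\frac{\sqrt2\,uv}{c}
\]
define an analytic diffeomorphism from $\{u>0\}$ onto $\{\xi^3>-h_c\}.$ Here and below, cube roots are real. In these coordinates
\[
H=h_c+\xi^3-\eta^2.
\]
The only equilibrium in $\{u>0\}$ is the cusp $\xi=\eta=0,$ that is, $(u,v)=(c,0).$ Since $dh_c/dc=12c(1-c)^2,$ the map $c\mapsto h_c$ is a bijection of $(0,1)$ onto itself. Therefore the equation
\[
(1-\rho(c)^2)^2=h_c
\]
defines a bijection $\rho:(0,1)\to(0,1).$

\begin{prop}\label{pr:arcs}
For $0<r<1,$ let $t=(1-r^2)^2-h_c,$ and let $\eta_1(r)$ and $\eta_2(r)$ be the values of $\eta$ at $(x,y)=(-r,0)$ and $(r,0).$ Then $\eta_1<\eta_2,$ and
\[
\gamma_r=\bigl\{\xi=(t+\eta^2)^{1/3},\ \eta_1(r)\le\eta\le\eta_2(r)\bigr\}
\]
lies in $y>0,$ apart from its endpoints, where it is transversal to $\Sigma.$ If $r\ne\rho(c),$ it is an orbit segment of $X_c$ running from $(-r,0)$ to $(r,0).$ If $r=\rho(c),$ then $\eta_1<0<\eta_2.$
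\end{prop}

\begin{proof}
In $\{u>0\},$ the level set $H=(1-r^2)^2$ is the graph $\xi=(t+\eta^2)^{1/3},$ $\eta\in\R.$ By \eqref{eq:Sigma}, it meets $\Sigma$ exactly at $u=1-r,$ $u=1+r,$ and $u=1+\sqrt{2-r^2},$ each time transversally. On $\Sigma,$ the coordinate $\eta$ is a positive multiple of $u\ell(u).$ This convex function vanishes at $u=0$ and equals $3(1-c)^2>0$ at $u=1.$ Hence the three corresponding values of $\eta$ satisfy $\eta_1<\eta_2<\eta_3$ and $\eta_2>0.$

As $\eta\to-\infty$ along the graph, we have $u\to+\infty$ and $v<0,$ so $y=v-\ell(u)$ is negative. Thus $y<0$ for $\eta<\eta_1,$ and $y>0$ for $\eta_1<\eta<\eta_2.$

If $r\ne\rho(c),$ the graph contains no equilibrium, and \eqref{eq:Sigma} gives the direction of motion. If $r=\rho(c),$ the point of the graph with $\eta=0$ is the cusp, where $y=-\ell(c)=c(1-c)>0.$ This forces $\eta_1<0.$
\end{proof}

\section{First order perturbation}\label{se:4}

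We now perturb $X_c$ and glue two members of the family. Proposition~\ref{pr:elem} treats the elementary Melnikov functions and Proposition~\ref{pr:cusp} the singular ones. Proposition~\ref{pr:17} combines them.

Let $\omega=Q\,dx-P\,dy,$ where $P$ and $Q$ are polynomials of degree at most two. This class of forms is the same in the coordinates $(u,v).$ Set
\[
X_{c,\omega,\e}=X_c+\e c^2(P,Q),\qquad M_{c,\omega}(r)=\frac1{1-r^2}\int_{\gamma_r}u\,\omega .
\]
The function $M_{c,\omega}$ is linear in $\omega$ and analytic in $(0,1)\setminus\{\rho(c)\}.$

\begin{lem}\label{le:Melnikov}
For $r$ in a compact subset of $(0,1)\setminus\{\rho(c)\}$ and $\e$ small, the orbit of $X_{c,\omega,\e}$ through $(-r,0)$ enters $y>0$ and first returns to $\Sigma,$ transversally, at
\[
x=r+\frac{\e}{r}M_{c,\omega}(r)+O(\e^2).
\]
\end{lem}

\begin{proof}
The existence and transversality of the return follow from Proposition~\ref{pr:arcs}. By \eqref{eq:dH}, the increment of $H$ along the perturbed orbit is $-4\e\int_{\gamma_r}u\,\omega+O(\e^2).$ By \eqref{eq:Sigma}, it also equals $(1-x^2)^2-(1-r^2)^2.$ The derivative of this expression with respect to $x,$ at $x=r,$ is $-4r(1-r^2).$ The formula follows.
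\end{proof}

Put $k=1/\sqrt2$ and $T(x,y)=(kx,-y).$ Our piecewise quadratic system is
\begin{equation}\label{eq:system}
Z_\e^+=X_{c_1,\omega^+,\e},\qquad Z_\e^-=-\,T^{-1}\circ X_{c_2,\omega^-,\e}\circ T.
\end{equation}
The map $T$ sends backward orbits of $Z_\e^-$ in $y<0$ to forward orbits of $X_{c_2,\omega^-,\e}$ in $y>0.$ Write $r_1=\rho(c_1)$ and $r_2=\rho(c_2)/k.$ Since $\rho$ is a bijection, $r_1$ and $r_2$ can be given any values in $(0,1).$ By Lemma~\ref{le:Melnikov}, the displacement function of \eqref{eq:system} on $U=(0,1)\setminus\{r_1,r_2\}$ is
\begin{equation}\label{eq:Delta}
\Delta(r,\e)=\frac{\e}{r}M(r)+O(\e^2),\qquad M(r)=M_{c_1,\omega^+}(r)-2M_{c_2,\omega^-}(kr).
\end{equation}
Let $\CM$ be the vector space of all such functions $M,$ for fixed $c_1$ and $c_2.$

The forms $(1-3x)\,dx,$ $dx,$ and $u^{-2}H\,dx$ have coefficients of degree at most two. As $H=(1-r^2)^2$ on $\gamma_r,$ they give, respectively,
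\[
M_{c,\omega}(r)=2r,\qquad \frac{2r}{1-r^2},\qquad 2(1-r^2)\artanh r.
\]
So, for all $c_1$ and $c_2,$ the space $\CM$ contains the span $\CE$ of
\[
r,\qquad \frac{r}{1-r^2},\qquad (1-r^2)\artanh r,\qquad \frac{r}{1-k^2r^2},\qquad (1-k^2r^2)\artanh(kr).
\]

\begin{prop}\label{pr:elem}
If $0<r_1<r_2$ are small enough, then:
\begin{enumerate}[(i)]
\item the values and first derivatives at $r_1$ and $r_2$ of an element of $\CE$ can be prescribed arbitrarily;
\item some $f_0\in\CE$ has zeros of multiplicity exactly two at $r_1$ and $r_2,$ and has a sign interval in $(r_2,1).$
\end{enumerate}
\end{prop}

\begin{proof}
We have $(1-r^2)\artanh r=r-2\sum_{n\ge1}r^{2n+1}/(4n^2-1).$ Therefore $\CE$ consists of the functions $r\,e(r^2),$ where $e(z)=\sum_{n\ge0}e_nz^n,$ the coefficient $e_0$ is arbitrary, and
\[
e_n=\frac{An^2+B+2^{-n}(Cn^2+D)}{4n^2-1}\qquad(n\ge1)
\]
with arbitrary $A,B,C,D.$ The conditions $e_1=e_2=e_3=0$ read
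\[
2A+2B+C+D=16A+4B+4C+D=72A+8B+9C+D=0.
\]
Their solutions are the multiples of $(A,B,C,D)=(1,-49,28,68).$ Let $e^*$ correspond to this vector and to $e_0=0.$ Then $e_4^*=-1/84\ne0,$ so $e_0,\ldots,e_4$ are linear coordinates on the space of functions $e.$ Moreover, $e_n^*\to1/4,$ so $e^*(z)\to+\infty$ as $z\to1^-.$ Since $e^*$ is negative for small $z>0,$ it has a sign interval $[a,b]\subset(0,1).$

Put $z_i=r_i^2.$ As $z_1,z_2\to0,$ the linear functionals given by the divided differences
\[
e[z_1],\qquad e[z_1,z_1],\qquad e[z_1,z_1,z_2],\qquad e[z_1,z_1,z_2,z_2]
\]
tend to $e_0,\ldots,e_3.$ Together with $e_4,$ they are therefore coordinates when $z_1$ and $z_2$ are small. This proves (i).

Let $g$ be the function whose four divided differences vanish and whose coefficient of $z^4$ is $-1/84.$ As $z_1,z_2\to0,$ it tends to $e^*$ in our five-dimensional space. Hence, for small $z_1$ and $z_2,$ the interval $[a,b]$ is a sign interval of $g,$ and $g^{(4)}$ does not vanish on $[z_1,z_2].$ By Rolle's theorem, the zeros $z_1$ and $z_2$ then have multiplicity exactly two. Take $f_0(r)=r\,g(r^2).$
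\end{proof}

\begin{prop}\label{pr:cusp}
For each $c\in(0,1)$ there are forms $\omega_0,\omega_1,\omega_2,$ with coefficients of degree at most two, such that the functions $M_{c,\omega_j},$ after subtraction of suitable affine functions of $r,$ have respective types $(\frac56,-),$ $(\frac76,-),$ and $(\frac{11}6,+)$ at $\rho(c).$
\end{prop}

\begin{proof}
For $j=0,1,2,$ define
\[
\omega_j=-\frac1u\Bigl(\int_0^u(s-c)^j\,ds\Bigr)dv,\qquad F_j(\xi)=\int_c^{u(\xi)}\frac{(s-c)^j}{s}\,ds.
\]
The coefficient of $\omega_j$ is a polynomial of degree $j.$ Write $\simeq$ for equality up to a function analytic in the whole interval $0<r<1.$ We integrate by parts twice. The boundary terms are analytic, because $u=1\pm r$ and $v=\ell(u)$ at the endpoints of $\gamma_r.$ This gives
\begin{align*}
(1-r^2)M_{c,\omega_j}(r)&\simeq\int_{\gamma_r}(u-c)^jv\,du=\frac{c}{\sqrt2}\int_{\gamma_r}\eta\,dF_j\\
&\simeq-\frac{c}{\sqrt2}\int_{\eta_1(r)}^{\eta_2(r)}F_j\bigl((t+\eta^2)^{1/3}\bigr)\,d\eta.
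\end{align*}
The functions $F_0$ and $F_1$ vanish at $\xi=0$ to orders exactly $1$ and $2.$ For $j=2,$ we may replace $F_2$ by $F_2-\xi^3/(12m),$ since $\int_{\eta_1}^{\eta_2}(t+\eta^2)\,d\eta\simeq0.$ By \eqref{eq:V},
\[
\frac{d}{d\xi}\Bigl(F_2-\frac{\xi^3}{12m}\Bigr)=\frac{\xi^2}{4m}\Bigl(\frac{c^2}{u^2}-1\Bigr),
\]
so the new function vanishes to order exactly $4.$

Now $t$ is an analytic local coordinate at $r=\rho(c),$ and $\eta_1<0<\eta_2$ there by Proposition~\ref{pr:arcs}. So Lemma~\ref{le:integral} applies with $n=1,2,4.$ All three exponents are less than $2.$ Hence the conclusion survives returning to the variable $r,$ adding an analytic function, and dividing by $1-r^2.$
\end{proof}

\begin{prop}\label{pr:17}
There are $c_1,c_2\in(0,1)$ and $M\in\CM$ such that $M$ has $17$ disjoint sign intervals in $U.$
\end{prop}

\begin{proof}
Choose $r_1,$ $r_2,$ and $f_0$ by Proposition~\ref{pr:elem}, and then choose $c_1,c_2$ with $\rho(c_1)=r_1$ and $\rho(c_2)=kr_2.$ Let $I_0\subset(r_2,1)$ be a sign interval of $f_0.$ Fix disjoint punctured neighborhoods $N_1,N_2\subset U\setminus I_0$ of $r_1$ and $r_2.$

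We claim that $\CM$ contains functions $f_1,\ldots,f_5$ that have the last five types of \eqref{eq:types} at $r_1,$ are analytic at $r_2,$ and vanish there to order at least two. Proposition~\ref{pr:elem}(i) provides those of types $(1,-)$ and $(0,+).$ For the other three, take the functions $M_{c_1,\omega_j}$ of Proposition~\ref{pr:cusp}, which are analytic at $r_2.$ From each one, subtract an element of $\CE$ that agrees to first order with its affine part at $r_1,$ and with the function itself at $r_2.$ This proves the claim.

By Lemma~\ref{le:count}, some $\tilde f_0=f_0+\lambda_1f_1+\cdots+\lambda_5f_5$ has eight disjoint sign intervals in $N_1.$ Taking the $\lambda_j$ small, we ensure that $I_0$ is still a sign interval and that $\tilde f_0$ still has type $(2,+)$ at $r_2.$

The same construction, using $M_{c_2,\omega_j}(kr),$ gives five elements of $\CM$ with the last five types of \eqref{eq:types} at $r_2.$ Apply Lemma~\ref{le:count} to $\tilde f_0$ and these functions, with coefficients small enough to preserve the nine intervals already found. This adds eight sign intervals in $N_2.$
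\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Take $M$ from Proposition~\ref{pr:17}. The analytic function $M(r)/r$ has finitely many critical values on the union of the $17$ intervals. Since $r\in\CM,$ we may add a small multiple of $r$ to $M$ so that these remain sign intervals and all the zeros of $M$ in them are simple. Choose $\omega^\pm$ realizing $M$ in \eqref{eq:Delta}. By Section~\ref{ss:disp}, for small $\e\ne0$ each interval gives a hyperbolic crossing limit cycle of \eqref{eq:system}. Each of these cycles meets $\Sigma$ once on each side of the origin, and their intersections with the negative half-axis are different. So they are distinct and nested.
\end{proof}

\section{Appendix: The integrals near a cusp}\label{se:5}

The following lemma is the part of the expansion of \cite{HZY} that was used above. We give a direct proof.

\begin{lem}\label{le:integral}
Let $\alpha(t)<0<\beta(t)$ be analytic near $t=0.$ Let $F$ be analytic in an open interval containing $0$ and all the values at which it is evaluated below. Assume that $F$ has a zero of order exactly $n\in\{1,2,4\}$ at $0,$ and put
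\[
K(t)=\int_{\alpha(t)}^{\beta(t)}F\bigl((t+\eta^2)^{1/3}\bigr)\,d\eta.
\]
After subtraction of an affine function of $t,$ the function $K$ has type $(\frac56,-),$ $(\frac76,-),$ or $(\frac{11}6,+)$ at $t=0,$ for $n=1,$ $2,$ or $4,$ respectively.
\end{lem}

\begin{proof}
Fix a small $\delta>0.$ The contribution of $|\eta|\ge\delta$ is analytic near $t=0,$ so it is affine up to $O(t^2).$ It is therefore enough to integrate over $[-\delta,\delta].$ Normalize $F(\xi)=\xi^n+O(\xi^{n+1}),$ and put $\mu=n/3,$ $z^\mu=(z^{1/3})^n,$ and $f(z)=F(z^{1/3}).$ As $z\to0,$
\[
f(z)\sim z^\mu,\qquad f'(z)\sim\mu z^{\mu-1},\qquad f''(z)=O(|z|^{\mu-2}).
\]
Let $\chi=0$ if $n=1,$ and $\chi=1$ otherwise. The function
\[
R(t)=\int_{-\delta}^{\delta}\bigl[f(\eta^2+t)-f(\eta^2)-\chi\,t f'(\eta^2)\bigr]\,d\eta
\]
differs from $\int_{-\delta}^{\delta}f(\eta^2+t)\,d\eta$ by an affine function of $t.$

Substitute $\eta=|t|^{1/2}s$ and divide the integrand by $|t|^\mu.$ For $|s|\le2,$ the result is bounded by a constant times $1+|s|^{-2/3}.$ For $2\le|s|\le\delta|t|^{-1/2},$ Taylor's formula bounds it by a constant times $|s|^{2\mu-2-2\chi}\le|s|^{-4/3}.$ By dominated convergence,
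\[
\lim_{t\to0^\pm}\frac{R(t)}{|t|^{\mu+1/2}}=C_\pm=2\int_0^\infty\bigl[(s^2\pm1)^\mu-s^{2\mu}\mp\chi\mu s^{2\mu-2}\bigr]\,ds.
\]
It remains to find the signs of $C_\pm.$

For $n=1,$ the function $z^{1/3}$ is increasing, so $C_-<0<C_+.$ For $n=4,$ the function $|z|^{4/3}$ is strictly convex on $\R,$ so $C_\pm>0.$

For $n=2,$ the function $z^{2/3}$ is strictly concave on $z>0,$ so $C_+<0.$ The integrand of $C_-$ is
\[
G(s)=|s^2-1|^{2/3}-s^{4/3}+\tfrac23s^{-2/3},
\]
and $\int_0^1G\ge2-\frac37.$ For $0\le w<1,$ Bernoulli's inequality $(1-w)^{-1/3}\ge1+w/3$ gives $(1-w)^{2/3}\ge1-\frac23w-\frac13w^2.$ Taking $w=s^{-2},$ we get $G(s)\ge-\frac13s^{-8/3}$ for $s>1.$ Thus $\int_1^\infty G\ge-\frac15,$ and $C_->0.$
\end{proof}

\end{document}
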